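# Soft See-Saw Beyond One Loop: Minimal Models and Neutrino Masses from Unsuppressed Soft Terms

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study supersymmetric models with exact matter parity in which lepton number is broken by soft terms and the leptons have no new Yukawa couplings. We show that the one-loop Weinberg operator requires one of the three see-saw mediators, and that the two-loop version proposed earlier already gives neutrino masses at one loop. We then classify all models with at most two colourless mediators that couple through gauge interactions and soft terms. There are six: the three known ones, two with neutrino masses at two loops, and one with neutrino masses at three loops. For one two-loop model the complete leading mass matrix is derived. It gives a nearly massless neutrino and reproduces the oscillation data with superpartners at 20 TeV. The product of its lepton number violating parameters, in units of that scale, is about 0.04, compared with $2\times10^{-7}$ at one loop.

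*Keywords:* Neutrino masses; soft supersymmetry breaking; lepton number violation; multi-loop corrections.

## 1 Introduction

Majorana neutrino masses are described at low energies by the Weinberg operator $l_il_jHH$ [1]. In supersymmetric (SUSY) theories it can arise without new lepton Yukawa couplings, because a neutralino loop converts a $\Delta L=2$ sneutrino mass into a neutrino mass [2]. Models in which soft terms of singlet scalars supply this sneutrino mass were built in Refs. [3].

Megrelidze and Tavartkiladze [4] named the mechanism the soft see-saw and extended it to triplets. They obtained three one-loop models (types I, II-A and III) and a variant, type II-B, which they found to act at two loops. Their one-loop examples need $A/M\sim10^{-2}$ and $B/M^2\sim10^{-4}$, where $A$ and $B$ are trilinear and bilinear soft terms and $M$ is the superpartner scale. Much of the smallness of the neutrino mass must then be explained by the mediation of SUSY breaking, as in [3].

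Higher-loop mechanisms are known in neighbouring settings. The closest to ours is that of Borzumati, Farrar, Polonsky and Thomas [5]. There, soft trilinears generate the $\Delta L=2$ sneutrino mass at one loop and the neutrino mass at two, but matter parity is broken. The SUSY versions [6] of the Zee and Zee–Babu models [7], and the models studied in [8], use new superpotential couplings of the leptons. Minimal radiative models without SUSY were listed in [9,10].

Here we keep both matter parity and the absence of new lepton Yukawa couplings, and obtain three results:

*i)* At one loop the mediators of Ref. [4] are the only possibilities, and type II-B is itself a one-loop model.

*ii)* With two colourless mediators there are exactly three further models. They act at two, two and three loops. To our knowledge they are the first models of this class in which the one-loop mass vanishes. Their gauge representations have non-SUSY counterparts in [7,9].

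*iii)* A two-loop model accounts for the neutrino data with all its lepton number violating parameters between 0.06 and 0.6 in units of $M$.

Section 2 treats the one-loop amplitude and gives a counting rule for higher loops. Section 3 presents the models, and Section 4 discusses their limitations. The classification is proved in Appendix A, the two-loop integrals are evaluated in Appendix B, and the vacuum lifetime is checked in Appendix C.

## 2 $\Delta L=2$ Amplitudes from Soft Terms

By a *soft see-saw* we mean a renormalizable extension of the MSSM by real or vector-like chiral superfields, the mediators, with the following properties:

- Matter parity and baryon number are conserved.
- The superpotential contains $l$ and $e^c$ only through $Y_E\,le^ch_d$.
- The soft terms are the standard ones: gaugino masses, hermitian scalar masses and holomorphic terms.
- The vacuum preserves charge, colour and matter parity. Electroweak symmetry is broken by doublet VEVs of order $v$, which induce any other non-singlet VEVs.

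We call a model *pure* if the mediators enter the superpotential only through their own mass terms. Types I, II-A and III are pure, while II-B is not.

Multiplets are labelled by $(SU(2)_w,Y)_\pm$, where $Q=T_3+Y$ and the subscript is the matter parity. The mediators of Ref. [4] are

$$N\sim(1,0)_-,\qquad \Sigma\sim(3,1)_+,\qquad T\sim(3,0)_- .$$

All momenta are Euclidean, and $-{\cal L}\supset\frac12 (M_\nu)_{ij}\nu_i\nu_j+{\rm h.c.}$

### 2.1 One-Loop Neutrino Mass

At tree level the neutrinos are massless, and the leptons do not mix with other fermions. Consider the one-loop $\nu\nu$ self-energy. A charged lepton or chargino cannot join its two vertices, since both vertices would supply fields of the same charge. The $Z$ loop vanishes for massless neutrinos. The only remaining vertex is

$$-{\cal L}\supset \tfrac1{\sqrt2}\,\tilde\nu_i^*\nu_i\,(g\tilde W^0-g'\tilde B)+{\rm h.c.}$$

Write $g\tilde W^0-g'\tilde B=\sum_az_a\tilde\chi_a$, where $\tilde\chi_a$ has mass $m_{\chi_a}\ge0$. Second-order perturbation theory gives the loop of Refs. [2] in the form

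$$(M_\nu)_{ij}=-\frac12\int\!\frac{d^4p}{(2\pi)^4}\,D(p)\,\langle\tilde\nu_i^*\tilde\nu_j^*\rangle(p),\qquad D(p)=\sum_a\frac{z_a^2\,m_{\chi_a}}{p^2+m_{\chi_a}^2}.\tag{1}$$

**At order $v^2$, Eq. (1) vanishes unless $N$, $T$ or $\Sigma$ is present.** This holds for any number of mediators, in pure and non-pure models alike.

To see this, note that at $v=0$ the field $\tilde\nu$ mixes only with neutral components of odd doublets with $Y=-\frac12$. The propagator in (1) must change $Y=-\frac12$ into $Y=+\frac12$. At order $v^2$ it can do so in three ways:

1. Two insertions of a doublet VEV. The intermediate state is odd, has $Y=0$ and has isospin 0 or 1. It is $N$ or $T$.
2. One insertion of an induced VEV. This belongs to an even triplet with $|Y|=1$, which is $\Sigma$.
3. A quartic vertex with two doublet VEVs. A $D$-term cannot change the hypercharge of the line. An $F$-term that does so belongs to a superfield coupled either to an odd and an even doublet or to the two odd doublets. This is again $N$, $T$ or $\Sigma$.

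For a self-energy term $\frac12\Pi_{ij}(p)\tilde\nu_i\tilde\nu_j$ and diagonal slepton masses, Eq. (1) becomes, at leading order in $v$,

$$(M_\nu)_{ij}=\frac12\sum_{a=1,2}\int\!\frac{d^4p}{(2\pi)^4}\,\frac{g_a^2M_a^*\;\Pi_{ij}(p)}{(p^2+|M_a|^2)(p^2+m_{Li}^2)(p^2+m_{Lj}^2)} .\tag{2}$$

Here $(g_1,g_2)=(g',g)$ and $M_a$ are the gaugino masses. In numerical values we use $g_Z^2\equiv g^2+g'^2=0.55$ and $v_u=170$ GeV.

Take all masses equal to $M$. A local coupling $\lambda_4(\tilde lh_u)^2$ has $\Pi=2\lambda_4v_u^2$, so

$$M_\nu=\frac{g_Z^2\lambda_4v_u^2}{32\pi^2M}\simeq0.05~{\rm eV}\;\frac{\lambda_4}{10^{-9}}\;\frac{1~{\rm TeV}}{M}.\tag{3}$$

In the type I model with a singlet of the same mass, $\Pi=A_N^2B_N^*v_u^2/(p^2+M^2)^2$ to first order in $B_N$. This gives the known result [3]

$$M_\nu=\frac{g_Z^2v_u^2}{384\pi^2M}\,\frac{A_N^2B_N^*}{M^4}.\tag{4}$$

### 2.2 Loop Order of the Type II-B Model

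This model contains the soft term $A_\Sigma\Sigma\tilde l\tilde l$ and the effective superpotential

$$W\supset\lambda_{\bar\Sigma}\bar\Sigma h_uh_u+\mu_\Sigma\bar\Sigma\Sigma .$$

In Ref. [4] the one-loop mass is neglected because the soft term $\bar\Sigma h_uh_u$ is suppressed. However, the $F$-term of $\bar\Sigma$ adds $|\mu_\Sigma\Sigma+\lambda_{\bar\Sigma}h_uh_u|^2$ to the potential, as in the ordinary SUSY triplet see-saw [11]. Its cross term gives, at tree level,

$$\langle\Sigma^0\rangle=-\frac{\lambda_{\bar\Sigma}\mu_\Sigma^*v_u^2}{M_\Sigma^2},\qquad \lambda_4=-\frac{\lambda_{\bar\Sigma}\mu_\Sigma^*A_\Sigma}{M_\Sigma^2},\tag{5}$$

up to terms that vanish with $B_\Sigma$.

Since $\mu_\Sigma$ is the mass of charged fermions, it must exceed about 100 GeV. The example of Ref. [4] has $M=1$ TeV and $\lambda_{\bar\Sigma}\sim A_\Sigma/M\sim\sqrt{B_\Sigma}/M\sim4\times10^{-3}$. Equations (3) and (5) then give $M_\nu\gtrsim80$ eV, compared with its two-loop term of 0.1 eV. Type II-B is therefore a one-loop model.

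### 2.3 Counting Rule for Higher Loops

Consider a pure model in the unbroken phase. Eliminate the auxiliary fields and include all masses and $B$-terms in the propagators. A cubic vertex then carries one coupling and a quartic vertex two. An $\ell$-loop diagram for $llHH$ thus contains $2\ell+2$ couplings.

Suppose that selection rules require at least $s$ new trilinears. Suppose they also require the conjugated charged-lepton couplings $(Y_E^*,A_E^*)$ to outnumber the unconjugated ones by $r\ge0$.

Let $n_g$ be the number of gaugino vertices $\tilde l^\dagger l\tilde V$, and $n_+$ the number of unconjugated charged-lepton couplings. Only these can raise the number of fermions $l$, each by at most one unit. Hence $n_g+n_+\ge2$, and

$$2\ell+2\;\ge\; s+r+2n_++n_g\;\ge\; s+r+2,\qquad\text{so that}\qquad \ell\ge\frac{s+r}{2}.\tag{6}$$

At equality, $n_+=0$, $n_g=2$, and there are no other couplings. The $r$ conjugated vertices then contain no fermion $l^\dagger$ or $e^{c\dagger}$, because nothing could absorb it. They are scalar trilinears, whose Higgs VEVs give the conjugate of the left-right mixing

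$$V\supset\chi_k\,\tilde e_k\tilde e^c_k+{\rm h.c.},\qquad \chi_k=m_k\bar A,\qquad \bar A=A_E/Y_E-\mu^*\tan\beta .\tag{7}$$

Here $m_k$ are the charged-lepton masses, and for simplicity we take $A_E\propto Y_E$.

Consequently, **when (6) is saturated, the complete amplitude is Eq. (2), with $\Pi$ built from scalar trilinear vertices alone.**

## 3 Soft See-Saw at Two and Three Loops

By one mediator we mean one set of gauge quantum numbers, baryon number and matter parity, together with its conjugate, in any number of copies. We will need

$$S\sim(1,1)_+,\qquad \Delta\sim(2,\tfrac32)_-,\qquad \Phi\sim(2,\tfrac12)_+,\qquad K\sim(1,2)_+ .$$

**A pure soft see-saw with at most two colourless mediators can generate Majorana neutrino masses if and only if it contains a row of Table 1.** A single coloured mediator never suffices, so two mediators are the minimum for a pure model beyond one loop.

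| Mediators | Trilinear soft terms used | Loop order | Origin |
|---|---|---|---|
| $N$ | $\tilde l\tilde Nh_u$ | 1 | [3,4] |
| $\Sigma$ | $\tilde l\tilde l\Sigma,\ \bar\Sigma h_uh_u$ | 1 | [4] |
| $T$ | $\tilde lTh_u$ | 1 | [4] |
| $S,\Delta$ | $\tilde l\tilde lS,\ \tilde l\Delta\bar S,\ \tilde e^c\bar\Delta h_u$ | 2 | Sect. 3.1 |
| $S,\Phi$ | $\tilde l\tilde lS,\ \tilde l\bar\Phi\tilde e^c,\ h_d\bar\Phi S$ | 2 | Sect. 3.2 |
| $S,K$ | $\tilde l\tilde lS,\ \tilde e^c\tilde e^c\bar K,\ SS\bar K$ | 3 | Sect. 3.3 |

*Table 1: The minimal pure models and the order at which the Weinberg operator first appears for generic couplings.*

Necessity is proved in Appendix A. Below we establish sufficiency and the loop orders of the last three rows by computing their amplitudes. For doublets we write $(ab)=a_1b_2-a_2b_1$.

### 3.1 The $S\Delta$ Soft See-Saw

We add one copy of $S,\bar S,\Delta,\bar\Delta$, with

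$$W=W_{\rm MSSM}+\mu_SS\bar S+\mu_\Delta(\bar\Delta\Delta).$$

Apart from hermitian masses, the most general new soft terms are

$$V=\tfrac12f_{ij}(\tilde l_i\tilde l_j)S+b_i(\tilde l_i\Delta)\bar S+c_i\tilde e^c_i(\bar\Delta h_u)+B_SS\bar S+B_\Delta(\bar\Delta\Delta)+{\rm h.c.},\tag{8}$$

where $f^T=-f$.

These terms can be generated by the Kähler couplings to a hidden-sector field $X$ used in Ref. [4]. Bilinears with $R=1$ couple to $X^\dagger/M_{Pl}$ [12]. Trilinears with $R=0$ couple to $X^\dagger X/\bar M^3$, where $\bar M\sim(m_{3/2}M_{Pl}^2)^{1/3}$. The charges in Table 2 allow all of (8), exclude the corresponding renormalizable superpotential couplings, and imply matter parity. The residual Yukawa couplings are of order $\langle X\rangle/M_{Pl}\lesssim10^{-7}$ [4], and we neglect them.

| | $W$ | $X$ | $h_u$ | $h_d$ | $l$ | $e^c$ | $q$ | $u^c$ | $d^c$ | $S$ | $\bar S$ | $\Delta$ | $\bar\Delta$ |
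|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $R$ | 4 | 1 | 0 | 1 | $-\frac52$ | $\frac{11}2$ | $\frac12$ | $\frac72$ | $\frac52$ | 5 | $-4$ | $\frac{13}2$ | $-\frac{11}2$ |

*Table 2: $R$ charges of the $S\Delta$ model.*

**Mass matrix**

Let $n_f,n_b,n_c,n_E$ count the couplings $f,b,c$ and $(Y_E,A_E)$ in a diagram, minus their conjugates. The phase rotations of $(S,\bar S)$, $(\Delta,\bar\Delta)$, $e^c$ and $l$ require

$$n_f=n_b,\qquad n_b=n_c,\qquad n_c+n_E=0,\qquad 2n_f+n_b+n_E=2 .$$

The solution is $n_f=n_b=n_c=-n_E=1$. Thus $s=3$ and $r=1$, and (6) gives $\ell\ge2$.

At $\ell=2$ the relevant vertices are

$$f_{ik}\tilde\nu_i\tilde e_kS,\qquad b_j\tilde\nu_j\Delta^+\bar S,\qquad c_kv_u\tilde e^c_k\bar\Delta^-,\qquad \chi_k^*\tilde e_k^*\tilde e_k^{c*}.$$

The $f$ vertex contains only one sneutrino, so the other must come from the $b$ vertex. Integrating out the charged scalars gives

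$$\Pi_{ij}(p)=-\sum_k(f_{ik}b_j+f_{jk}b_i)\int\!\frac{d^4q}{(2\pi)^4}\,\langle S\bar S\rangle(p+q)\,\langle\tilde e_k\Delta^+\rangle(q).\tag{9}$$

Let $s_\pm$ and $d_\pm$ be the squared-mass eigenvalues of the $S$ and $\Delta$ scalars. Then

$$\langle S\bar S\rangle(q)=\frac{-B_S^*}{(q^2+s_+)(q^2+s_-)},\qquad
\langle\tilde e_k\Delta^+\rangle(q)=\frac{-\chi_k^*\,c_kv_u\,B_\Delta^*}{(q^2+m_{Lk}^2)(q^2+m_{Rk}^2)(q^2+d_+)(q^2+d_-)} .$$

Inserting these into (2), we obtain

$$\boxed{(M_\nu)_{ij}=-\frac{v_uB_S^*B_\Delta^*}{2(16\pi^2)^2}\sum_{a,k}g_a^2M_a^*\,(f_{ik}b_j+f_{jk}b_i)\,c_k\chi_k^*\;I^a_{ijk}}\tag{10}$$

where

$$\begin{aligned}I^a_{ijk}=\int\!\frac{d^4p\,d^4q}{\pi^4}\;&\frac{1}{(p^2+|M_a|^2)(p^2+m_{Li}^2)(p^2+m_{Lj}^2)}\;\frac1{[(p+q)^2+s_+][(p+q)^2+s_-]}\\
&\times\frac1{(q^2+m_{Lk}^2)(q^2+m_{Rk}^2)(q^2+d_+)(q^2+d_-)} .\end{aligned}\tag{11}$$

The integral is finite and positive. By Sect. 2.3, Eq. (10) is the entire two-loop result at order $v^2$, for arbitrary mass ratios. For non-diagonal slepton masses, the slepton propagators become flavour matrices.

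For equal masses we need

$$J_{abc}=\int\!\frac{d^4p\,d^4q}{\pi^4}\frac1{(p^2+1)^a(q^2+1)^b[(p+q)^2+1]^c}.$$

With $C=\frac4{\sqrt3}{\rm Cl}_2(\pi/3)=2.343907\ldots$, Appendix B gives

$$J_{342}=\frac{16C-35}{324}\simeq7.72\times10^{-3},\qquad J_{322}=\frac{C-2}{9}\simeq3.82\times10^{-2}.\tag{12}$$

Now set the gaugino masses, the slepton masses and the diagonal masses of the mediator scalars equal to $M$, and take $\bar A$ and $B_{S,\Delta}$ real. A hat denotes a parameter made dimensionless with powers of $M$. Equation (10) becomes

$$M_\nu=-m_*\,\eta\,\hat B_S\hat B_\Delta\,(u\hat b^T+\hat bu^T),\qquad u=\hat fw,\qquad w_k=\hat c_k\frac{m_k}{m_\mu},\tag{13}$$

$$m_*=\frac{g_Z^2v_um_\mu\bar A\,J_{342}}{2(16\pi^2)^2M^2}\simeq0.153~{\rm eV}\;\frac{\bar A}{M}\;\frac{10~{\rm TeV}}{M}.\tag{14}$$

The flavour-independent factor $\eta=M^{10}I/J_{342}$ accounts for the splittings $s_\pm=M^2\pm B_S$ and $d_\pm=M^2\pm B_\Delta$. Since $(1-\hat B^2)x^2\le x^2-\hat B^2\le x^2$ for $x\ge1$,

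$$1\le\eta\le\big[(1-\hat B_S^2)(1-\hat B_\Delta^2)\big]^{-1}.$$

The scale $m_*$ is already close to the observed one. Its smallness comes from the two loops and the muon mass.

**Neutrino data**

The matrix (13) has rank at most two. To first order, slepton mass splittings only change $w$ and replace $M_\nu$ by $(1+\epsilon)M_\nu(1+\epsilon)^T$ for some matrix $\epsilon$. They therefore generate the lightest neutrino mass only at second order.

Conversely, every symmetric matrix of rank two can be obtained. Let $U_n$ be the columns of the lepton mixing matrix. Following [9], write

$$M_\nu=\tfrac12(x_+x_-^T+x_-x_+^T),\qquad x_\pm=\sqrt{m_{\nu3}}\,U_3^*\pm i\sqrt{m_{\nu2}}\,U_2^*$$

for normal ordering, and replace $3\to1$ for inverted ordering. Take $u\propto x_+$ and $\hat b\propto x_-$, and choose any $w\neq0$ with $w^Tu=0$. The antisymmetric matrix $\hat f=(uw^\dagger-w^*u^T)/|w|^2$ then satisfies $\hat fw=u$. The condition $w^Tu=0$ calls for one mild hierarchy, $|c_\tau/c_\mu|\simeq(m_\mu/m_\tau)|u_\mu/u_\tau|$.

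As an example, take $M=|\mu|=20$ TeV, $\tan\beta=5$ and $A_E=0$, so that $|m_*|=0.383$ eV. Choose

$$\begin{gathered}\hat B_S=\hat B_\Delta=0.5,\qquad(\hat f_{e\mu},\hat f_{e\tau},\hat f_{\mu\tau})=(0.36,\ 0.15,\ -0.50),\\
\hat c=(0.20,\ 0.60,\ -0.067),\qquad \eta\hat b=(-0.167,\ 0.179,\ 0.413),\end{gathered}\tag{15}$$

where $1\le\eta\le16/9$. Then $u=(0.047,\,0.563,\,0.300)$.

The non-zero masses are $\frac14|m_*|\eta\,(|u||\hat b|\pm u\cdot\hat b)$, with eigenvectors $u/|u|\pm\hat b/|\hat b|$. This gives

$$\begin{gathered}\Delta m^2_{21}=7.5\times10^{-5}~{\rm eV}^2,\qquad\Delta m^2_{31}=2.5\times10^{-3}~{\rm eV}^2,\\
\sin^2\theta_{12}=0.31,\qquad\sin^2\theta_{23}=0.47,\qquad\sin^2\theta_{13}=0.022,\qquad\delta=\pi,\end{gathered}\tag{16}$$

in agreement with the global fit [13]. We have omitted the running below $M$, which is nearly flavour universal and can be absorbed in $b$.

Define $|f|^2=\sum_{i<j}|f_{ij}|^2$. The product of lepton number violating parameters in (15) is

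$$\hat B_S\hat B_\Delta\,|\hat f|\,|\hat b|\,|\hat c|=0.048/\eta\simeq0.03\text{–}0.05 .\tag{17}$$

At the same $M$, the one-loop formula (4) requires $\hat A_N^2\hat B_N\simeq2\times10^{-7}$, five orders of magnitude less.

**Constraints on the large trilinears**

Trilinears without accompanying Yukawa couplings make the vacuum metastable [5]. In Appendix C we bound the tree-level bounce action for decay driven by (8):

$${\cal S}\ge\frac{128\pi^2}{3}\,\frac{m^2}{A_{\max}^2},\qquad A_{\max}=\max(|f|,|b|,|c|).\tag{18}$$

Here $m$ is the smallest slepton or mediator scalar mass. The point (15) has $m^2=M^2/2$ and $A_{\max}<0.64M$, so ${\cal S}>500$. Survival to the present age $t_0$ requires ${\cal S}\gtrsim4\ln(Mt_0)\simeq425$.

The trilinears also induce slepton flavour mixing. In the leading-logarithm approximation, with $\ln(\bar M/M)\simeq22$,

$$|\delta^{LL}_{ij}|\simeq\frac{|(\hat f\hat f^\dagger+\hat b\hat b^\dagger)_{ij}|}{8\pi^2}\ln\frac{\bar M}{M},\qquad|\delta^{RR}_{ij}|\simeq\frac{|\hat c_i\hat c_j|}{4\pi^2}\ln\frac{\bar M}{M}.$$

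For (15) all off-diagonal entries are below 0.1. The usual order-of-magnitude estimate [14] gives

$${\rm Br}(\mu\to e\gamma)\sim\frac{\alpha^3|\delta_{12}|^2\tan^2\beta}{G_F^2M^4}\lesssim5\times10^{-15},$$

well below the MEG II limit of $1.5\times10^{-13}$ [15].

### 3.2 The $S\Phi$ Soft See-Saw

By Sect. 2.1, the one-loop Weinberg operator vanishes for all values of the couplings. To show that the two-loop term does not vanish identically, it suffices to take

$$V=\tfrac12f_{ij}(\tilde l_i\tilde l_j)S+y_{jk}(\tilde l_j\bar\Phi)\tilde e^c_k+a\,(h_d\bar\Phi)S+{\rm h.c.},\tag{19}$$

with no mediator $B$-terms and no mixing between $\Phi$ and the Higgs doublets.

The phase rotations now give $n_f=n_y=-n_a=-n_E=1$, so (6) is saturated at two loops. The self-energy is (9), with $b_j\to y_{jk}$ and with the two propagators replaced by

$$\langle S\bar\Phi^-\rangle(q)=\frac{-a^*v_d}{(q^2+M^2)^2},\qquad\langle\tilde e_k\tilde e^c_k\rangle(q)=\frac{-\chi_k^*}{(q^2+M^2)^2},$$

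for a common mass $M$. With $\chi={\rm diag}(\chi_k)$ we find

$$M_\nu=-\frac{g_Z^2\,a^*v_d\,J_{322}}{2(16\pi^2)^2M^5}\,\big(f\chi^*y^T+y\chi^*f^T\big).\tag{20}$$

For $y_{jk}\propto b_jc_k$ this has the form (13). For instance, the values (16) are recovered at $M=|\mu|=100$ TeV and $\tan\beta=5$, with $\hat f$ as in (15) and $\hat a\,\hat y_{jk}=1.26\,\eta\hat b_j\hat c_k$.

### 3.3 The $SK$ Soft See-Saw

The most general new trilinears are

$$V=\tfrac12f_{ij}(\tilde l_i\tilde l_j)S+\tfrac12h_{kl}\tilde e^c_k\tilde e^c_l\bar K+\tfrac12aSS\bar K+\tfrac12a'\bar S\bar SK+{\rm h.c.}\tag{21}$$

Put $n=n_{a'}-n_a$. The phase rotations require

$$n_f=2n,\qquad n_h=n,\qquad n_E=-2n_h,\qquad 2n_f+n_E=2 .$$

Hence $n=1$, $s=4$ and $r=2$. By (6), **the tree, one-loop and two-loop terms all vanish.**

At three loops each $f$ vertex supplies one sneutrino. The two charged sleptons reach the $h$ vertex through $\chi^*$ insertions, and the two $S$ lines meet the $K$ line. The factors of $\frac12$ in the $h$ and $a$ vertices cancel against their two contractions each. For a common mass and $a'=B_S=B_K=0$, Eq. (2) gives

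$$M_\nu=-\frac{g_Z^2\,a^*J_3}{2(16\pi^2)^3M^7}\;f\chi^*h\chi^*f^T,\tag{22}$$

$$J_3=\int\frac{d^4p\,d^4q\,d^4k/\pi^6}{(p^2+1)^3(q^2+1)^2(k^2+1)^2[(p+q)^2+1][(p+k)^2+1][(q-k)^2+1]} .$$

The integrand is positive. Dropping its last factor and applying Hölder's inequality to the $q$ and $k$ integrals gives $0<J_3\le\frac18$. The three-loop mass is therefore finite and non-zero. This establishes the last row of Table 1.

## 4 Discussion and Outlook

Among pure models with at most two colourless mediators, the soft see-saw has exactly six minimal realizations. All three that act beyond one loop contain the charged singlet $S$. In the $S\Delta$ model the observed neutrino mass scale follows from soft terms of ordinary size at a few tens of TeV.

For nearly degenerate sleptons and normal ordering, this model predicts $\sum m_\nu\simeq0.059$ eV and an effective mass in neutrinoless double beta decay between about 1.5 and 3.7 meV. The slepton mixing induced by its trilinears gives a further test in $\mu\to e$ transitions.

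The model also has costs. A 20 TeV spectrum needs the usual tuning of the electroweak scale, and the new states spoil gauge coupling unification. They raise the one-loop hypercharge coefficient from 11 to 22, which gives a Landau pole near $6\times10^{15}$ GeV. This lies above $\bar M$ but below $M_{Pl}$, so a full supergravity embedding needs a larger gauge group. In the $S\Phi$ model the coefficient is 14 and there is no such pole below $M_{Pl}$.

We have not classified pairs that include a coloured mediator, or models with non-holomorphic trilinears. For the $SK$ model we have established the loop order and the amplitude, but not compatibility with flavour data. The rule (6) and formula (2) apply to coloured mediators as well and provide a starting point for that extension.

## Appendix A: Completeness of the List of Models

We construct a conserved lepton number for every model in the stated class that contains no row of Table 1. Such a symmetry forbids Majorana neutrino masses to all orders.

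First, no trilinear contains one MSSM field and two fields of the same mediator. Matter parity would make the MSSM field a Higgs doublet, whereas the other two fields combine to integer isospin.

Next, call a colourless mediator *attached* if it has the quantum numbers of a holomorphic MSSM monomial of degree one or two, or of its conjugate. Only attached mediators can couple linearly to MSSM fields. They are listed in Table 3.

| Multiplet | MSSM monomials | $L$ |
|---|---|---|
| $(1,0)_+,\ (3,0)_+$ | $h_uh_d$ | 0 |
| $\Phi$ | $h_u,\ h_d^\dagger,\ le^c,\ qd^c,\ (qu^c)^\dagger$ | 0 |
| $S$ | $(ll)^\dagger$ | $-2$ |
| $K$ | $e^ce^c$ | $-2$ |
| $(2,\frac12)_-$ | $l^\dagger,\ e^ch_d$ | $-1$ |
| $(1,1)_-$ | $e^c,\ (lh_d)^\dagger$ | $-1$ |
| $(3,1)_-$ | $(lh_d)^\dagger$ | $-1$ |
| $\Delta$ | $e^ch_u$ | $-1$ |
| $\Sigma$ | $(ll)^\dagger,\ h_uh_u,\ (h_dh_d)^\dagger$ | $-2$ or $0$ |
| $N,\ T$ | $lh_u,\ (lh_u)^\dagger$ | $\pm1$ |

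*Table 3: Attached colourless multiplets with $Y\ge0$.*

From now on $N$, $T$ and $\Sigma$ are absent. The remaining rows, their conjugates and the colourless MSSM fields all obey one rule:

- Odd fields have $\frac12\le|Y|\le\frac32$ and $L=-{\rm sgn}\,Y$.
- Even fields have $L=0$ if $|Y|\le\frac12$, and $L=-2\,{\rm sgn}\,Y$ if $|Y|=1$ or $2$.

**All mediators attached**

Assign $L$ by this rule. All bilinears and all terms linear in the mediators conserve it. Any other trilinear consists of colourless fields and is of one of three kinds.

1. *Two odd fields with hypercharges of the same sign.* The even field then has $|Y|\ge1$ and the opposite sign, so $L$ is conserved.
2. *Two odd fields with hypercharges of opposite sign.* The even field has $|Y|\le1$. Lepton number is violated only if $|Y|=1$, which requires both $S$ and $\Delta$.
3. *Three even fields.* Their hypercharges are $(0,Y,-Y)$, $\pm(\frac12,\frac12,-1)$ or $\pm(1,1,-2)$. The first pattern conserves $L$. The second requires $S$ and $\Phi$, because $(h_uh_u)=(h_dh_d)=0$. The third requires $S$ and $K$.

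Thus $L$ is conserved unless one of the three pairs in Table 1 is present.

**A mediator $P$ is not attached**

Call the other mediator $Q$, if there is one, and try $L=tY$ for both. Every term made only of mediators then conserves $L$. If $Q$ is attached and $Y_Q\ne0$, Table 3 fixes $t=L_Q/Y_Q$. Otherwise $t$ is free.

The only terms left to check have the form $\phi PQ$, where $\phi$ is an MSSM field and conjugate mediators are understood. Parity and isospin determine whether $\phi$ is $l$, $e^c$ or a Higgs doublet. These terms conserve $L$ if $t=L_\phi/Y_\phi$. We are therefore done unless $t$ is already fixed and such a term exists.

In that case $Y_P\ne0$. Otherwise $|Y_Q|=|Y_\phi|$, and Table 3 shows that $P$ would have isospin 0 or 1 and so be attached. Because $Y_\phi$, $Y_P$ and $Y_Q$ are all non-zero, their relative signs in $\phi PQ$ are unique. We may thus keep $L_Q$ and define $L_P$ by this term. A conflict could arise only from $PPQ$ or $PQQ$.

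- If $PPQ$ is allowed, $Q$ is even with integer isospin, so it is $S$ or $K$. Then $|Y_P|=|Y_Q|/2$, and $|Y_\phi|\le1$ forces $|Y_\phi|=|Y_P|$. As $Q$ is an even singlet, $P$ also has the isospin and parity of $\phi$. It is therefore attached, a contradiction.
- If $PQQ$ is allowed, $P$ is even and $|Y_P|=2|Y_Q|$. Now $|Y_\phi|\le1$ forces $|Y_\phi|=|Y_Q|$, and $\phi$ has the parity of $Q$. The rule above gives $L_\phi/Y_\phi=L_Q/Y_Q$, so $L=tY$ is conserved.

This completes the colourless case.

**One coloured mediator**

The coloured monomials of degree at most two with $L\ne0$ are squark–slepton products. They are the only even monomials with baryon number $\pm\frac13$. For baryon number $+\frac13$ they have

$$L=+1\ \text{ for }\ Y=-\tfrac13,\,-\tfrac43,\qquad\qquad L=-1\ \text{ for }\ Y=\tfrac16,\,\tfrac76 .$$

Hence all linear couplings of a given mediator assign it the same $L$, and $Y\neq0$ whenever $L\ne0$. This assignment has the form $L=tY$, so the self-couplings conserve it too.

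## Appendix B: Evaluating the Two-Loop Integrals

For general masses, partial fractions reduce (11) to the standard two-loop vacuum integral [16]. The equal-mass values can be found directly.

Combine the last two factors of $J_{abc}$ with a Feynman parameter $x$, and put $z=x(1-x)$ and $\bar z=1-z$. After the $q$ integration and symmetrization under $x\to1-x$,

$$J_{322}=\int_0^1\!dx\,zF_2(z),\qquad J_{342}=\frac12\int_0^1\!dx\,z(1-2z)F_4(z).\tag{B.1}$$

With $t=p^2$ and the substitution $s=(1+zt)/(1+t)$, the remaining momentum integral is

$$F_n(z)=\int_0^\infty\!\frac{t\,dt}{(1+t)^3(1+zt)^n}=\frac1{\bar z^{\,n+2}}\int_z^1\!ds\,(1-s)\Big(1-\frac zs\Big)^n .$$

Explicitly,

$$\begin{aligned}\bar z^4F_2&=3\bar z-\tfrac52\bar z^2+(3-4\bar z+\bar z^2)\ln z,\\
\bar z^6F_4&=10\bar z-11\bar z^2+\tfrac43\bar z^3+\tfrac16\bar z^4+(10-16\bar z+6\bar z^2)\ln z .\end{aligned}$$

Define $R_n=\int_0^1dx\,\bar z^{-n}$ and $\Lambda_n=-\int_0^1dx\,\bar z^{-n}\ln z$. Then

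$$\begin{aligned}J_{322}&=3R_3-\tfrac{11}2R_2+\tfrac52R_1-3\Lambda_4+7\Lambda_3-5\Lambda_2+\Lambda_1,\\
2J_{342}&=-10R_5+41R_4-\tfrac{163}3R_3+\tfrac{155}6R_2-\tfrac{13}6R_1-\tfrac13\\
&\quad+10\Lambda_6-46\Lambda_5+74\Lambda_4-50\Lambda_3+12\Lambda_2 .\end{aligned}\tag{B.2}$$

We now use the identity

$$\frac d{dx}\big[(1-2x)(\bar z^{-n}-1)\big]=(4n-2)\bar z^{-n}-3n\bar z^{-n-1}+2 .$$

Integrating it against $1$ and against $\ln z$ gives

$$3nR_{n+1}=(4n-2)R_n+2,\qquad3n\Lambda_{n+1}=(4n-2)\Lambda_n+3R_n-\sum_{k=1}^{n-1}R_k .\tag{B.3}$$

The starting values are $R_1=\rho\equiv2\pi/(3\sqrt3)$ and the standard integral $\Lambda_1=C$. The recursion yields:

| $n$ | $R_n$ | $\Lambda_n$ |
|---|---|---|
| 2 | $\frac23\rho+\frac23$ | $\frac23C+\rho$ |
| 3 | $\frac23\rho+1$ | $\frac23C+\frac76\rho+\frac13$ |
| 4 | $\frac{20}{27}\rho+\frac43$ | $\frac{20}{27}C+\frac43\rho+\frac{17}{27}$ |
| 5 | $\frac{70}{81}\rho+\frac{31}{18}$ | $\frac{70}{81}C+\frac{167}{108}\rho+\frac{301}{324}$ |
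| 6 | not needed | $\frac{28}{27}C+\frac{1477}{810}\rho+\frac{34}{27}$ |

On substitution into (B.2), all terms containing $\rho$ cancel and Eq. (12) follows.

## Appendix C: Vacuum Lifetime in the $S\Delta$ Model

We consider tunnelling driven by (8), at tree level and neglecting $v/M$. We also neglect the MSSM Yukawa couplings and their $A$-terms, which are subject to their own usual constraints. The $D$-terms and the Higgs mass terms are then non-negative. We use the bounce formalism of Coleman [17]. General lower bounds on the bounce action were given by Sato and Takimoto [17].

Let $E=\int d^4x\sum|\partial\phi|^2$. Stationarity of a bounce under dilatations gives $\int V=-E/2$, and so ${\cal S}=E/2$. The quadratic part of $\int V$ is at least $U=m^2\int\sum|\phi|^2$, where this sum runs over sleptons and mediators. We will use the sharp four-dimensional Sobolev inequality [18],

$$\|\phi\|_4^2\le\sigma\|\partial\phi\|_2^2,\qquad\sigma^2=\frac3{32\pi^2}.$$

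Divide the fields in (8) into the groups $(\tilde l,\Delta,S,\bar S)$ and $(\tilde e^c,\bar\Delta,h_u)$. Denote their contributions to $E$ and $U$ by $E_{1,2}$ and $U_{1,2}$.

Let $\varrho$ be the total modulus of the first group. Its cubic terms are bounded in magnitude by

$$|f||\tilde l|^2|S|+2|b||\tilde l||\Delta||\bar S|\le\frac{2A_{\max}}{\sqrt3}\sqrt{|S|^2+|\bar S|^2}\,\big(|\tilde l|^2+|\Delta|^2\big)\le\frac49A_{\max}\varrho^3 .$$

The first step uses the Cauchy–Schwarz inequality and $x^2+4xy\le\frac43(x+y)^2$. Moreover,

$$\int\varrho^3\le\|\varrho\|_2\|\varrho\|_4^2\le\frac{\sigma E_1\sqrt{U_1}}{m}.$$

For the second group, apply Hölder's inequality with either $\tilde e^c$ or $\bar\Delta$ in $L^2$, and take the geometric mean of the two bounds:

$$\int|\tilde e^c||\bar\Delta||h_u|\le\big(\|\tilde e^c\|_2\|\bar\Delta\|_2\|\tilde e^c\|_4\|\bar\Delta\|_4\big)^{1/2}\|h_u\|_4\le\frac{\sqrt{U_2}}{\sqrt2\,m}\cdot\frac{\sigma E_2}{2\sqrt2}.$$

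This integral enters the potential with a coefficient of at most $2|c|$.

The whole cubic part of $\int V$ is therefore at most $\kappa E\sqrt U$ in magnitude, where $\kappa=\sigma A_{\max}/(2m)$. It follows that

$$\frac E2=-\int V\le\kappa E\sqrt U-U\le\frac{\kappa^2E^2}4 .$$

For a non-trivial bounce $E>0$, so ${\cal S}\ge1/\kappa^2$. This is Eq. (18).
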